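\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
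\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\al}{\widetilde{\alpha}}
\newcommand{\iHom}{\underline{\Hom}}

\begin{document}

\title{The minimal exponent of the analytic Emerton--Gee stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

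\begin{abstract}
Let $K$ be an extension of $\Qp$ of degree $d$, and let $n\geq 2$.
Mikami proved that the stack of $(\varphi,\Gamma)$-modules of rank $n$ over the Robba ring of $K$ is a normal local complete intersection.
We show that its minimal exponent, normalized by subtracting the codimension, is exactly $d(n-1)$.
Thus the stack is $j$-rational precisely for $j<d(n-1)$, and $j$-Du Bois precisely for $j\leq d(n-1)$.
We also determine the codimension of its singular locus and the minimal log discrepancy along that locus.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\subsection{Background}
Fix an extension $K/\Qp$ of finite degree $d$, with absolute Galois group $G_K$.
The \textit{analytic Emerton--Gee stack} $\LS_n=\LS_{\GL_n(K),\mathrm{FF}}$ classifies rigid analytic families of $G_K$-equivariant vector bundles of rank $n$ on the Fargues--Fontaine curve, or equivalently of $(\varphi,\Gamma)$-modules over the Robba ring.
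It is the Galois side of the locally analytic Langlands correspondence proposed by Emerton, Gee, and Hellmann \cite{EGH25}.
Their conjecture on its local geometry \cite[Conjecture 5.1.19]{EGH25} was recently settled.

\begin{theorem}[Mikami \cite{Mik26}]\label{thm:Mikami}
The stack $\LS_n$ is a rigid analytic Artin stack, and is a normal local complete intersection of pure dimension $dn^2$.
\end{theorem}

Normality is deduced there from the fact that the obstructed locus has codimension at least $2$ \cite[Theorem 5.2]{Mik26}.
For local Galois deformation rings, the corresponding results are due to B\"ockle, Iyengar, and Pa\v{s}k\={u}nas \cite{BIP23}, and to Pa\v{s}k\={u}nas and Quast \cite{PQ24} for other groups.

There is a much finer scale on which to measure a local complete intersection $Z$.
One calls $Z$ \textit{$j$-Du Bois} if, for $i\leq j$, the sheaf $\Omega^i_Z$ agrees with the $i$-th graded piece of the Du Bois complex.
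One calls it \textit{$j$-rational} if $\Omega_Z^i\cong R\mu_*\Omega^i_{\widetilde Z}(\log \mu^{-1}Z_{\sing})$ for $i\leq j$, where $\mu$ is a strong log resolution.
For $j=0$ these are Du Bois and rational singularities.
Both hierarchies are governed by one number, the \textit{minimal exponent} $\al(Z)$ of \cite{Sai94,CDMO24}.
If $Z$ has codimension $r$ in a smooth variety, then
\[\ex(Z)=\al(Z)-r\]
does not depend on the embedding.
These notions are local in the smooth topology, and they make sense for $\LS_n$ through its algebraic local models (Definition \ref{def:model}).
Our main theorem computes this number.

\begin{theorem}\label{thm:main,intro}
For every $K$ and every $n\geq 2$, we have $\ex(\LS_n)=d(n-1)$.
In particular, $\LS_n$ is $j$-rational if and only if $j<d(n-1)$, and it is $j$-Du Bois if and only if $j\leq d(n-1)$.
\end{theorem}

\subsection{Statements of the main results}

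\subsubsection{Classical invariants}
The proof also gives the optimal form of the normality statement in Theorem \ref{thm:Mikami}.

\begin{theorem}\label{thm:classical,intro}
Let $n\geq 2$.
\begin{enumerate}
\item The singular locus of $\LS_n$ has codimension exactly $2d(n-1)+1$.
\item The minimal log discrepancy along the singular locus is exactly $2d(n-1)$. In particular, $\LS_n$ has terminal singularities.
\item All versal rings of $\LS_n$ are factorial if and only if $(n,K)\neq(2,\Qp)$.
\end{enumerate}
\end{theorem}

All the bounds are attained at a sum of crystalline characters, where the transversal singularity is an ordinary double point (Proposition \ref{prop:node}).

\subsubsection{Algebraic models}
The first step is to write down equations for $\LS_n$ at an arbitrary classical point (Theorem \ref{thm:model}).
They have the shape
\begin{equation}\label{eq:intro}
[\Phi,N]+\sum_{\sigma\colon K\to\overline{\mathbb Q}_p}\Tr(\nu_\sigma)=0,\qquad \nu_\sigma\Fcal_\sigma\subset\Fcal_\sigma .
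\end{equation}
Here $\nu_\sigma$ is an $n\times n$ matrix, $\Fcal_\sigma$ is a flag, $\Phi$ and $N$ are graded endomorphisms of degree $0$ and $1$, and $\Tr$ is a partial trace of the degree $1$ part.

The pairs $(\nu_\sigma,\Fcal_\sigma)$ come from Fontaine's classification of $B_{\dR}$-representations \cite{Fon04}.
Their use in local models goes back to the work of Breuil, Hellmann, and Schraen on the trianguline variety \cite{BHS19}.
We obtain the equation from Tate duality by a successive approximation, in the spirit of the normal form for the relation of a Demushkin group \cite{Lab67}.

\subsubsection{A bound on jets}
Pair the left side of \eqref{eq:intro} with a non-zero covector $\xi$.
The resulting function is linear in $\xi$, and it is also linear in $(N,\nu_\sigma)$.
By \cite{CDMO24} and \cite{Mus22}, these two linear structures identify the minimal exponent with the log canonical threshold of the scheme
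\[\{(\xi,\Phi,\Fcal_\sigma)\mid \xi\neq0,\ [\xi,\Phi]=0,\ \text{$\xi$ lies in the nilradical attached to each $\Fcal_\sigma$}\}.\]
We bound the jet schemes of this scheme by two elementary estimates for matrices with entries in truncated power series (Lemmas \ref{lem:orbit} and \ref{lem:triangular}).
Each estimate depends on the length of the image of $\xi$, and the two dependences cancel exactly.
This cancellation is what makes the bound sharp.

For representation varieties of surface groups, rational singularities were established by Aizenbud and Avni \cite{AA16} in large genus, and by Budur \cite{Bud21} for $\GL_n$ in genus at least two.
The latter proof also proceeds through jet schemes.

\begin{remark}
We treat only the group $\GL_n$.
The number $\ex(\LS_n)$ is a minimum over all classical points, and we do not compute the local value at each point.
\end{remark}

\subsection{Outline of the paper}
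Section 1 recalls the results on singularities that we use.
Section 2 studies equivariant vector bundles after removing the point at infinity.
Section 3 constructs the algebraic models.
Section 4 proves Theorems \ref{thm:main,intro} and \ref{thm:classical,intro} and applies them to Galois deformation rings.

\subsection{Convention}
\begin{itemize}
\item We put $k=\overline{\mathbb Q}_p$, and $\sigma$ runs over the $d$ embeddings $K\to k$. We fix an isomorphism $k\cong\mathbb C$ in order to quote results on complex varieties.
\item For $m\geq1$, we put $R_m=k[\epsilon]/(\epsilon^m)$. For a $k$-scheme $Z$ of finite type, $Z(R_m)$ is regarded as a $k$-variety, namely a jet scheme. For $W\subset Z$ closed, $Z(R_m)_W$ is the set of jets whose reduction lies in $W$.
\item All dimensions are taken over $k$.
\item The symbol $[P]$ is $1$ if the statement $P$ holds, and $0$ otherwise.
\end{itemize}

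\section{Preliminaries on singularities}

\subsection{Minimal exponents and jets}
For a non-zero function $g$ on a smooth variety, $\al(g)$ is the negative of the largest root of the reduced Bernstein--Sato polynomial $b_g(s)/(s+1)$.
It is $\infty$ if $g=0$ is smooth, and it is $l/2$ for a quadratic form of rank $l\geq2$.
The extension to local complete intersections is defined in \cite{CDMO24}, and $\ex(Z)$ is intrinsic by \cite[Proposition 4.14]{CDMO24}.
We write $\ex_z(Z)$ for its value on small neighborhoods of a point $z$.

\begin{theorem}\label{thm:exponent}
Let $f_1,\ldots,f_r$ be functions on a smooth irreducible variety $X$ whose zero scheme $Z$ is neither empty nor $X$.
Set $g=\sum_i y_if_i$ on $X\times\mathbb A^r$.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{CDMO24})} If $Z$ has pure codimension $r$, then $\al(Z)$ is the minimal exponent of the restriction of $g$ to $X\times(\mathbb A^r\setminus 0)$.
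\item \textup{(\cite[Corollary 1.2]{Mus22})} We have $\al(g)=\lct(X,Z)$.
\item \textup{(\cite{Mus02})} We have $\lct(X,Z)=\inf_{m\geq1}\frac1m\codim(Z(R_m),X(R_m))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:criteria}
Let $Z$ be an equidimensional local complete intersection, and let $j\geq0$ be an integer.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.1]{CDM24})} The scheme $Z$ is reduced and $j$-rational if and only if $\ex(Z)>j$.
\item \textup{(\cite[Theorem F, Corollary 3.40]{MP22}, \cite[Theorem 1.3]{CDMO24})} The scheme $Z$ is reduced and $j$-Du Bois if and only if $\ex(Z)\geq j$. In this case $\codim(Z_{\sing},Z)\geq 2j+1$.
\item \textup{(\cite{EMY03,EM04})} If $Z$ is normal and $W\subset Z$ is closed and nowhere dense, then the minimal log discrepancy along $W$ is
\[\mld(W;Z)=\inf_{m\geq1}\bigl(m\dim Z-\dim Z(R_m)_W\bigr).\]
\end{enumerate}
\end{theorem}

\subsection{Algebraic models}
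For a finite-dimensional $k$-algebra $A$, we define $\LS_n(A)$ as the colimit of $\LS_n(A')$ over the finite $\Qp$-subalgebras $A'\subset A$.
Every classical point is represented by some $V\in\LS_n(k)$.
Let $\Def_V$ be the groupoid of deformations of $V$ to finite-dimensional local $k$-algebras.
A \textit{versal ring} at $V$ is a complete noetherian local $k$-algebra $R$ with residue field $k$ and a formally smooth morphism $\Spf R\to\Def_V$.
For example, the completed local ring of a smooth chart at a point above $V$ becomes a versal ring after extending scalars to $k$.

\begin{definition}\label{def:model}
An \textit{algebraic model} of $\LS_n$ at $V$ is a $k$-scheme $Z$ of finite type with a closed point $z$ such that $\widehat{\Ocal}_{Z,z}$ is a versal ring at $V$.
\end{definition}

Any two versal rings become isomorphic after adjoining power series variables.
By Artin approximation \cite[Corollary 2.6]{Art69}, two algebraic models therefore have a common smooth neighborhood.
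Hence the following depend only on $V$: the number $\ex_z(Z)$, the properties of being $j$-rational or $j$-Du Bois near $z$, and the codimension and minimal log discrepancy of $Z_{\sing}$ near $z$.

We will see that models exist at every $V$.
We define each of these numbers for $\LS_n$ as the infimum over $V$, and we say that $\LS_n$ has one of these properties if it does at every $V$.
Since the local rings of rigid spaces are excellent, the codimension of the singular locus can equally be computed on smooth charts.

\section{Preliminaries on equivariant vector bundles}

\subsection{Inverting $t$}
Let $\Vcal$ be the category of $G_K$-equivariant vector bundles on the Fargues--Fontaine curve with coefficients in $k$, that is, the colimit of the categories with coefficients in finite extensions of $\Qp$.
We write $V(1)$ for the Tate twist and $H^i(V)$ for the equivariant cohomology.
As in \cite[Section 5.3]{Mik26}, $t\Ocal=\prod_\sigma t_\sigma\Ocal$ is the ideal of the point at infinity.
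We use the following facts.
\begin{enumerate}
\item[(a)] The spaces $H^i(V)$ are finite-dimensional and vanish for $i>2$, and the Euler characteristic is $-d\rank V$. The cup product $H^i(V)\times H^{2-i}(V^\vee(1))\to H^2(\Ocal(1))=k$ is perfect. Extensions are classified by $H^1$ \cite{Liu08,KPX14}.
\item[(b)] We have $\dim H^0(V)\leq\rank V$. An equivariant subsheaf of $V$ of full rank agrees with $V$ away from infinity. For $s\gg0$, both $H^2(t_\sigma^{-s}V)$ and $H^2(t^{-s}V)$ vanish \cite[Lemmas 5.11, 5.13, 5.22]{Mik26}.
\item[(c)] For a character $\delta$ of $K^\times$, we have $H^0(\Ocal(\delta))=0$ unless $\delta$ is a product of integral powers of the embeddings $\sigma$ \cite[Proposition 6.2.8]{KPX14}.
\end{enumerate}

Let $\Ccal$ be the category with objects $V[1/t]$ for $V\in\Vcal$, and with morphisms $\varinjlim_s\Hom(V,t^{-s}V')$.
By (b), it is an abelian category with finite-dimensional Hom spaces in which every object has finite length.
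By taking saturations, every short exact sequence in $\Ccal$ lifts to $\Vcal$.
Consequently,
\[\Ext^1_{\Ccal}(V[1/t],V'[1/t])=\varinjlim_s H^1(t^{-s}\iHom(V,V')).\]
Since $H^2$ vanishes in this colimit, $\Ext^1_\Ccal(M,-)$ is right exact for every $M$.
For simple objects $M$ and $M'$, (a) gives
\begin{equation}\label{eq:dimExt}
\dim\Ext^1_\Ccal(M,M')=d\rank M\rank M'+[M\cong M'].
\end{equation}
Applying (c) to determinants shows that $M\not\cong M(s)$ for $M\neq0$ and $s\neq0$.

Completing $V$ along $t_\sigma=0$ gives a $B_{\dR}^+$-representation of $G_K$.
The $B_{\dR}$-representation obtained from it by inverting $t$ depends only on $M=V[1/t]$, and we denote it by $M_\sigma$.
The next statement is a reformulation of results of Fontaine; see also \cite{Fru23} for non-integral weights.

\begin{proposition}\label{prop:Fontaine}
For each $\sigma$, there is an exact $k$-linear functor $\omega_\sigma$ from $\Ccal$ to vector spaces, with a natural endomorphism $\nu_\sigma$, such that the following hold.
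\begin{enumerate}
\item We have $\dim\omega_\sigma(M)=\rank M$. The spaces $\Hom(M_\sigma,M'_\sigma)$ and $\Ext^1(M_\sigma,M'_\sigma)$ are the kernel and cokernel of $\ad\nu_\sigma$ on $\Hom(\omega_\sigma M,\omega_\sigma M')$.
\item There is a natural isomorphism $\omega_\sigma(M(1))\cong\omega_\sigma(M)$ commuting with $\nu_\sigma$.
\item For a finite-dimensional local $k$-algebra $A$, an equivariant vector bundle with coefficients in $A$ is the same as an $A$-flat $A$-module $M$ in $\Ccal$ together with, for each $\sigma$, a finite $\nu_\sigma$-stable $\Zbb$-filtration of $\omega_\sigma(M)$ by $A$-direct summands.
\end{enumerate}
\end{proposition}
\begin{proof}
By gluing, an equivariant bundle is the same as an object $M$ of $\Ccal$ with a $G_K$-stable lattice in each $M_\sigma$ (\cite{Ber08}, \cite[Section 10.1]{FF18}).
A $B^+_{\dR}$-representation decomposes canonically according to the classes of its Sen weights in $k/\Zbb$.
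Indeed, this holds modulo $t$ by Sen theory.
The decomposition lifts uniquely because a $\Cp$-representation with invertible Sen operator has no Galois cohomology.

On the part with integral weights, the functor $D_{\pdR}$ of \cite{Fon04} is an exact tensor equivalence from $B_{\dR}$-representations to vector spaces with a nilpotent endomorphism.
It identifies stable lattices with stable filtrations, and this remains true with coefficients in $A$ \cite[Sections 3.1, 3.2]{BHS19}.

Choose a set $\Theta\ni0$ of representatives of $k/\Zbb$, and a $B_{\dR}^+$-representation $L_a$ of rank one and weight $a$ for each $a\in\Theta$, with $L_0$ trivial.
Put $\omega_\sigma(M)=\bigoplus_{a\in\Theta}D_{\pdR}(M_\sigma\otimes L_a^{-1})$.
Let $\nu_\sigma$ act on the summand indexed by $a$ as $a$ plus the nilpotent endomorphism.
A $\nu_\sigma$-stable filtration is compatible with this direct sum, so (1) and (3) follow.
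A basis of the line $D_{\pdR}(\Ocal(1)[1/t]_\sigma)$ gives (2).
\end{proof}

\subsection{Consequences of Tate duality}
Let $M=V[1/t]$ and $M'=V'[1/t]$ be simple, and set $W=\iHom(V,V')$.
For $|j|\gg0$, the quotient $t^jW/t^{j+1}W$ has invertible Sen operator, and hence no cohomology.
Thus, for $s\gg0$, the spaces $H^i(t^{\pm s}W)$ are independent of $s$, and $t^{-s}W/t^sW$ computes the cohomology of $\bigoplus_\sigma W[1/t]_\sigma$.
We get an exact sequence
\begin{equation}\label{eq:les}
H^1(t^sW)\to\Ext^1_\Ccal(M,M')\xrightarrow{\res}\bigoplus_\sigma\Ext^1(M_\sigma,M'_\sigma)\to H^2(t^sW)\to0 .
\end{equation}
We denote the kernel of $\res$ by $\Ext^1_!(M,M')$.

\begin{lemma}\label{lem:residue}
If $M'\not\cong M(1)$, then $\res$ is surjective.
The isomorphisms in Proposition \ref{prop:Fontaine} (2) can be rescaled so that, for every simple $M$ and for $M'=M(1)$, the image of $\res$ consists of the classes of those $(C_\sigma)\in\bigoplus_\sigma\End(\omega_\sigma M)$ with $\sum_\sigma\tr C_\sigma=0$.
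\end{lemma}
\begin{proof}
By Tate duality, $H^2(t^sW)$ is dual to $\Hom_\Ccal(M',M(1))$.
This proves the first assertion, and shows that the image is a hyperplane when $M'=M(1)$.

For $M=\Ocal[1/t]$, write this hyperplane of $k^d$ as $\sum_\sigma\lambda_\sigma C_\sigma=0$.
Since $H^2(t_\sigma^{-s'}t^s\Ocal(1))=0$ for $s'\gg0$, each summand in \eqref{eq:les} surjects onto $H^2(t^s\Ocal(1))$.
Thus $\lambda_\sigma\neq0$, and we rescale so that $\lambda_\sigma=1$.
For general $M$, the map $\res$ commutes with the trace $\iHom(M,M(1))\to\Ocal(1)[1/t]$.
So its image lies in the hyperplane $\sum_\sigma\tr C_\sigma=0$, and hence equals it.
\end{proof}

We use this normalization from now on.

\begin{lemma}\label{lem:pairing}
There is a perfect pairing
\[\langle\ ,\ \rangle\colon\Ext^1_!(M',M(1))\times\Ext^1_!(M,M')\to k\]
with the following property.
Suppose that an object $L$ of $\Ccal$ has a filtration with subobject $M(1)$, middle piece $M'$, and quotient $M$, and with successive extension classes $\beta$ and $\alpha$.
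If the induced filtration of $L_\sigma$ splits for every $\sigma$, then $\langle\beta,\alpha\rangle=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:les}, the two spaces are the images of
\[H^1(t^sW^\vee(1))\to H^1(t^{-s}W^\vee(1))\quad\text{and}\quad H^1(t^sW)\to H^1(t^{-s}W).\]
These maps are transposes of each other under Tate duality, so their images are in perfect duality.
Explicitly, $\langle\beta,\alpha\rangle$ is the image of $\tilde\beta\cup\tilde\alpha$ in $H^2(\Ocal(1))$ for any lifts $\tilde\beta$ and $\tilde\alpha$.

Given $L$ and the splittings, take in each $L_\sigma$ the direct sum of the lattices defined by $t^{2s}V(1)$, $t^sV'$, and $V$.
We obtain a filtered equivariant bundle with these three graded pieces.
Its successive extension classes are lifts $\tilde\beta$ and $\tilde\alpha$.
The existence of this bundle forces their product in $H^2(t^{2s}\iHom(V,V(1)))$ to vanish.
Taking the trace gives the claim.
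\end{proof}

\section{Algebraic models of the analytic Emerton--Gee stack}

\subsection{The models}

\begin{construction}\label{con:Z}
Let $I$ be a finite set with a partially defined injective map $i\mapsto i^+$ that has no periodic point.
Let $D_i$ and $U_i$, for $i\in I$, be non-zero finite-dimensional vector spaces with $D_{i^+}=D_i$.
Set $U=\bigoplus_iU_i$, $D=\bigoplus_iD_i\otimes U_i$, and $\gf=\End(D)$, and assume that $\dim D=n$.
Define
\[\cf_0=\bigoplus_i\End(U_i),\quad\cf_1=\bigoplus_i\Hom(U_i,U_{i^+}),\quad\cf_{-1}=\bigoplus_i\Hom(U_{i^+},U_i).\]
Here and below, terms involving an undefined $i^+$ are omitted.
We embed these spaces in $\gf$ by tensoring with the identity of $D_i$.
Let $\Tr\colon\gf\to\cf_1$ be the map which takes each block $D_i\otimes U_i\to D_i\otimes U_{i^+}$ and applies the trace on $D_i$.

For each $\sigma$, let $\Fl_\sigma$ be a variety of partial flags of $D$.
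For a flag $\Fcal$, let $\pf(\Fcal)\subset\gf$ be its stabilizer, and let $\nf(\Fcal)=\pf(\Fcal)^\perp$ be the nilradical.
Set $Y=\cf_0\times\prod_\sigma\Fl_\sigma$.
Let $E\to Y$ be the vector bundle whose fiber at $(\Phi,(\Fcal_\sigma))$ is $\cf_1\oplus\bigoplus_\sigma\pf(\Fcal_\sigma)$.
We define $Z\subset E$ as the zero scheme of the fiberwise linear map
\[\rho\colon E\to\cf_1,\qquad(\Phi,(\Fcal_\sigma),N,(\nu_\sigma))\mapsto[\Phi,N]+\sum_\sigma\Tr(\nu_\sigma).\]
\end{construction}

\begin{theorem}\label{thm:model}
At every $V\in\LS_n(k)$, the stack $\LS_n$ has an algebraic model $(Z,z)$ with $Z$ as in Construction \ref{con:Z}.
\end{theorem}

\subsection{A presentation of the algebra of extensions}
Let $M_i$, for $i\in I$, be the distinct Jordan--H\"older factors of $V[1/t]$.
We define $i^+$ by $M_{i^+}=M_i(1)$ whenever this twist is one of the factors.
The map $i\mapsto i^+$ is injective and has no periodic point.
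Identify the spaces $\omega_\sigma(M_i)$, for all $\sigma$, with a single space $D_i$, in such a way that the isomorphisms of Proposition \ref{prop:Fontaine} (2) become equalities $D_{i^+}=D_i$.
Put
\[H_{ji}=\Ext^1_\Ccal(M_i,M_j),\qquad H^!_{ji}=\Ext^1_!(M_i,M_j).\]

Let $\Ccal_I\subset\Ccal$ be the full subcategory of objects all of whose factors are among the $M_i$.
By Gabriel's description of length categories \cite{Gab73}, it is the category of finite-dimensional nilpotent representations of a quiver with relations.
The quiver has vertex set $I$ and has $\dim H_{ji}$ arrows from $i$ to $j$.
There are no relations, because $\Ext^1$ is right exact.
Let $\Lambda$ be the completed path algebra, with idempotents $e_i$ and arrow ideal $J$.
We compose paths from right to left and write $\Lambda_{ji}=e_j\Lambda e_i$.
Thus $(J/J^2)_{ji}$ is dual to $H_{ji}$.

The exact functor $\omega_\sigma$ is pro-represented by a projective module.
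It is therefore isomorphic to $U\mapsto\bigoplus_iD_i\otimes e_iU$.
Under such an isomorphism, $\nu_\sigma$ becomes an element of the algebra
\[\Mat(\Lambda)=\bigoplus_{i,j}\Hom(D_i,D_j)\otimes\Lambda_{ji}.\]
By changing the isomorphism, we are free to conjugate $\nu_\sigma$ by $1+\Mat(J)$.
Write $\nu_\sigma=\theta_\sigma+y_\sigma$ with $\theta_\sigma\in\bigoplus_i\End(D_i)$ and $y_\sigma\in\Mat(J)$.
The components of $\theta_\sigma$ at $i$ and $i^+$ agree.
Hence the partial trace $\Tr\colon\Mat(\Lambda)\to\bigoplus_i\Lambda_{i^+i}$ satisfies
\begin{equation}\label{eq:trace}
\Tr([a,\theta_\sigma])=0\quad\text{for all }a.
\end{equation}

Set $P_{\sigma,ji}=[\Hom(D_i,D_j),\theta_\sigma]$.
For each $\sigma,i,j$, choose a basis $(v_b)$ of $\Hom(D_i,D_j)$ that contains a basis of $P_{\sigma,ji}$.
We use the same basis for $(i,j)$ and for $(i^+,j^+)$.
Let $\Acal$ be the completed path algebra on $I$ with the following arrows:
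\begin{itemize}
\item $\Phi_i\colon i\to i$ and $N_i\colon i\to i^+$, of weight $1$;
\item an arrow $y_b\colon i\to j$ for each $\sigma$ and each $v_b$, of weight $1$ if $v_b\in P_{\sigma,ji}$ and of weight $2$ otherwise.
\end{itemize}
In $\Mat(\Acal)$ we again write $y_\sigma=\sum_bv_b\otimes y_b$ and $\nu_\sigma=\theta_\sigma+y_\sigma$.
With $\Phi=\sum\Phi_i$ and $N=\sum N_i$, set
\[\rho=[\Phi,N]+\sum_\sigma\Tr(y_\sigma)\in\bigoplus_i\Acal_{i^+i}.\]
By \eqref{eq:trace}, $\rho$ is homogeneous of weight $2$.
We write $(\rho)$ for the closed ideal it generates.

\begin{proposition}\label{prop:presentation}
There is an isomorphism $\Acal/(\rho)\cong\Lambda$ which preserves the $e_i$ and sends each $\nu_\sigma$ to a conjugate of $\nu_\sigma$ under $1+\Mat(J)$.
\end{proposition}
\begin{proof}
The class modulo $J^2$ of an element $a\in\Mat(J)$ is a family of linear maps $\bar a\colon H_{ji}\to\Hom(D_i,D_j)$.
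The reduction of $\bar y_\sigma$ modulo $P_{\sigma,ji}$ is the $\sigma$-component of $\res$.
Conjugating $\nu_\sigma$ by $\exp(a)$ replaces $\bar y_\sigma$ with $\bar y_\sigma+[\bar a,\theta_\sigma]$.

\medskip
\textit{Step 1: the quadratic term.}
After a conjugation, we may assume that each $\bar y_\sigma$ vanishes on each $H^!_{ji}$.
By Lemma \ref{lem:residue}, the element $T=\sum_\sigma\Tr(y_\sigma)$ lies in $J^2$.
Its class in $J^2/J^3$ restricts to bilinear forms
\[Q\colon H^!_{i^+j}\times H^!_{ji}\to k .\]
We claim that they are perfect.
By Lemma \ref{lem:pairing}, it suffices to show that $Q(\beta,\alpha)=0$ implies $\langle\beta,\alpha\rangle=0$.

For $\gamma\in H_{i^+i}$, consider the $\Lambda$-module $L$ with basis $u_1,u_2,u_3$ placed at the vertices $i,j,i^+$, on which an arrow $x$ acts by
\[u_1\mapsto x(\alpha)u_2+x(\gamma)u_3,\qquad u_2\mapsto x(\beta)u_3,\qquad u_3\mapsto0.\]
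We have $\bar y_\sigma(\alpha)=\bar y_\sigma(\beta)=0$.
So $y_\sigma$ acts on $\omega_\sigma(L)=D_i\oplus D_j\oplus D_{i^+}$ through a single block $C_\sigma\colon D_i\to D_{i^+}$, and $\sum_\sigma\tr C_\sigma=Q(\beta,\alpha)=0$.
Varying $\gamma$ adds $\bar y_\sigma(\gamma)$ to $C_\sigma$.
By Lemma \ref{lem:residue}, we can choose $\gamma$ so that $C_\sigma\in P_{\sigma,i^+i}$ for all $\sigma$.
Then the filtration of $L$ splits at every $\sigma$, and hence $\langle\beta,\alpha\rangle=0$.

\medskip
\textit{Step 2: the choice of generators.}
Set
\[\Pcal_{ji}=\Bigl(\bigoplus_\sigma P_{\sigma,ji}\Bigr)\oplus k^{[j=i]}\oplus k^{[j=i^+]}.\]
We write its elements as $((p_\sigma),\phi,\psi)$, with absent coordinates equal to zero.
By \eqref{eq:dimExt} and Lemma \ref{lem:residue}, we have $\dim\Pcal_{ji}=\dim H^!_{ji}$.
Define $Q'\colon\Pcal_{i^+j}\times\Pcal_{ji}\to k$ by
\[Q'\bigl((([b_\sigma,\theta_\sigma]),\phi',\psi'),((p_\sigma),\phi,\psi)\bigr)=\sum_\sigma\tr(b_\sigma p_\sigma)+\phi'\psi-\psi'\phi .\]
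Under the trace pairing, the annihilator of $P_{\sigma,ji}$ in $\Hom(D_j,D_{i^+})$ is the kernel of $\ad\theta_\sigma$.
Hence $Q'$ is well defined and perfect.

The partially defined map $(j,i)\mapsto(i^+,j)$ is injective and has no periodic point, so it divides $I\times I$ into chains.
We can therefore find isomorphisms $\iota\colon H^!_{ji}\to\Pcal_{ji}$ which carry $Q$ to $-Q'$.
Indeed, we choose $\iota$ arbitrarily at the start of each chain, and duality determines it along the rest of the chain.

Choose $a_\sigma\in\Mat(J)$, $\Phi_i\in J_{ii}$, and $N_i\in J_{i^+i}$ such that $[\bar a_\sigma,\theta_\sigma]$, $\Phi$, and $N$ restrict on $H^!_{ji}$ to the components of $\iota$.
Conjugate $\nu_\sigma$ by $\exp(a_\sigma)$.
By \eqref{eq:trace}, this changes $T$ modulo $J^3$ by
\[\sum_\sigma\Tr\bigl([a_\sigma,y_\sigma]+\tfrac12[a_\sigma,[a_\sigma,\theta_\sigma]]\bigr).\]
The value of this expression at $(\beta,\alpha)\in H^!_{i^+j}\times H^!_{ji}$ is $\sum_\sigma\tr(\bar a_\sigma(\beta)[\bar a_\sigma(\alpha),\theta_\sigma])$.

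The elements $\Phi_i$, $N_i$, and the coordinates of the new $y_\sigma$ define a homomorphism $\Acal\to\Lambda$.
By the preceding computation, the image of $\rho$ lies in $J^2$, and its value at $(\beta,\alpha)$ is $Q(\beta,\alpha)+Q'(\iota\beta,\iota\alpha)=0$.

\medskip
\textit{Step 3: a presentation with an error term.}
The arrows of weight $2$ give the coordinates of $\res$, so their classes span the annihilator of $H^!_{ji}$ in $(J/J^2)_{ji}$.
The arrows of weight $1$ give the coordinates of $\iota$.
Thus $\Acal\to\Lambda$ is surjective.
By Step 2, the image of $\rho$ is, modulo $J^3$, a combination of products of two arrows at least one of which has weight $2$.
Hence there is $\eta\in\bigoplus_i\Acal_{i^+i}$ of weight $\geq3$ such that $\rho+\eta$ maps to zero.

Every component of $\rho+\eta$ has a non-zero linear term.
By \eqref{eq:dimExt}, the surjection $\Acal/(\rho+\eta)\to\Lambda$ is therefore bijective modulo the squares of the arrow ideals.
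It has a section because $\Lambda$ has no relations, and this section is then surjective.
Thus $\Acal/(\rho+\eta)\cong\Lambda$.

\medskip
\textit{Step 4: removing the error term.}
Let $w\geq3$.
We call a continuous automorphism $\tau$ of $\Acal$ fixing the $e_i$ \textit{$w$-admissible} if the following hold:
\begin{itemize}
\item for each arrow $x$, the element $\tau(x)-x$ has weight $\geq\wt(x)+w-2$;
\item for each $\sigma$, we have $\tau(\nu_\sigma)=g_\sigma\nu_\sigma g_\sigma^{-1}$ with $g_\sigma-1$ of weight $\geq w-2$.
\end{itemize}
Such automorphisms are closed under composition.
For such a $\tau$, the element $\tau(\rho)-\rho$ has weight $\geq w$, and its part $\delta(\tau)$ of weight $w$ is additive in $\tau$.

\begin{description}
\item[Claim] Every homogeneous element of weight $w$ in $\bigoplus_i\Acal_{i^+i}$ equals $\delta(\tau)$ for some $w$-admissible $\tau$.
\end{description}

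The claim finishes the proof.
Indeed, if $\eta$ has weight $\geq w$, it provides $\tau$ such that $\tau(\rho+\eta)-\rho$ has weight $\geq w+1$.
We apply this for $w=3,4,\ldots$ in turn.
The composites converge to an automorphism that sends $\rho+\eta$ to $\rho$ and conjugates each $\nu_\sigma$.

It suffices to prove the claim for an element $ux$, where $x\colon i\to j$ is an arrow and $u$ is a scalar multiple of a path from $j$ to $i^+$.
Let $x^+\colon i^+\to j^+$ be the arrow corresponding to $x$, with $x^+=0$ if $j^+$ is undefined.
We first construct $\tau$ with
\begin{equation}\label{eq:rotation}
\delta(\tau)=ux-x^+u .
\end{equation}
If $x=\Phi_i$, we substitute $N_i\mapsto N_i-u$.
If $x=N_i$, we substitute $\Phi_{i^+}\mapsto\Phi_{i^+}+u$.

Suppose that $x=y_b$ is a coordinate of $y_\sigma$.
Let $v\in\Hom(D_j,D_{i^+})$ be the member of the dual basis corresponding to $v_b$, and put $a=v\otimes u$.
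Then $\Tr([a,y_\sigma])=ux-x^+u$.
Define $\tau$ on the coordinates of $y_\sigma$ by $\tau(\nu_\sigma)=\exp(a)\nu_\sigma\exp(-a)$, and let it fix the other arrows.
\begin{itemize}
\item If $x$ has weight $1$, then $a$ has weight $w-1$. Modulo weight $\geq w+1$, the change in $\nu_\sigma$ is $[a,\theta_\sigma]+[a,y_\sigma]$. The first term affects only coordinates of weight $1$ and is killed by $\Tr$. The second has weight $\geq w$.
\item If $x$ has weight $2$, then $a$ has weight $w-2$. Since $v$ annihilates $P_{\sigma,ji}$, the element $a$ commutes with $\theta_\sigma$. So conjugation keeps the weight $1$ part of $y_\sigma$ inside $[\Mat(\Acal),\theta_\sigma]$. This space involves only coordinates of weight $1$ and is killed by $\Tr$. The weight $2$ part $y''$ changes by $[a,y'']$ modulo weight $\geq w+1$.
\end{itemize}
In both cases $\tau$ is $w$-admissible and satisfies \eqref{eq:rotation}.

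The element $x^+u$ is either zero or a multiple of a path of weight $w$ from $j$ to $j^+$.
So we may iterate the operation $ux\mapsto x^+u$.
After as many steps as the path has arrows, every arrow $x'$ of the path has been replaced by $x'^+$.
Since $I$ is finite and has no periodic point, we eventually reach zero.
Adding the resulting instances of \eqref{eq:rotation} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
We choose the isomorphisms $\omega_\sigma\cong\bigoplus_iD_i\otimes e_i(-)$ so that $\Lambda=\Acal/(\rho)$ compatibly with the $\nu_\sigma$.
Let $U$ be the $\Lambda$-module corresponding to $V[1/t]$, and put $U_i=e_iU$.
Then $\omega_\sigma(V[1/t])=D$, and $V$ determines a $\nu_\sigma$-stable filtration of $D$.
Let $\Fl_\sigma$ be the variety of flags of that type.
The operators $\Phi$, $N$, $\nu_\sigma$ and these filtrations define a point $z\in Z$.

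Let $A$ be a finite-dimensional local $k$-algebra.
An $A$-point of $Z$ lifting $z$ amounts to a lift of the $\Lambda$-module structure to $\bigoplus_iU_i\otimes A$, together with $\nu_\sigma$-stable lifts of the filtrations.
The lifted module is automatically nilpotent, since the maximal ideal of $A$ is.
By Proposition \ref{prop:Fontaine} (3), such a datum is a deformation of $V$ together with isomorphisms $e_iU_A\cong U_i\otimes A$ lifting the identity, where $U_A$ is the associated $\Lambda$-module.
The modules $e_iU_A$ are free over $A$, so these isomorphisms exist and lift along surjections.
Thus $\Spf\widehat\Ocal_{Z,z}\to\Def_V$ is formally smooth.
\end{proof}

\section{Singularities of the analytic Emerton--Gee stack}
Throughout this section, $n\geq2$ and $c=d(n-1)$.

\subsection{Main theorem and reduction to a bound on jets}
Let $Z\subset E\to Y$ be as in Construction \ref{con:Z}, and set $r=\dim\cf_1$.
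If $r=0$, then $Z$ is smooth, so we assume that $r\geq1$.

\begin{theorem}\label{thm:lower}
The scheme $Z$ is a complete intersection of codimension $r$ in $E$, and
\[\ex(Z)\geq c,\qquad\codim(Z_{\sing},Z)\geq2c+1,\qquad\mld(Z_{\sing};Z)\geq2c.\]
\end{theorem}

\begin{proposition}\label{prop:node}
There is a sum $V$ of $n$ crystalline characters of $G_K$ at which $\LS_n$ has an algebraic model given by a quadratic form of rank $2c+2$, with the origin as base point.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main,intro} and \ref{thm:classical,intro}]
Theorems \ref{thm:model} and \ref{thm:lower} give the three lower bounds for $\LS_n$.
For the quadric of Proposition \ref{prop:node}, we have $\ex=(c+1)-1=c$.
Its singular locus has codimension $2c+1$, and blowing up that locus produces a divisor of log discrepancy $2c$.
So all three bounds are attained.
The assertions on $j$-rational and $j$-Du Bois singularities follow from Theorem \ref{thm:criteria}.

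If $c\geq2$, every versal ring is a complete intersection that is regular in codimension $3$.
It is therefore factorial by Grothendieck's theorem \cite[Expos\'e XI, Corollaire 3.14]{SGA2}.
If $c=1$, that is, if $(n,K)=(2,\Qp)$, the quadric is $x_1x_2=x_3x_4$, and its completed local ring is not factorial.
\end{proof}

We now reduce Theorem \ref{thm:lower} to a dimension bound.
We identify $\cf_{-1}$ with the dual of $\cf_1$ by the trace on $U$.
On $(\cf_{-1}\setminus0)\times E$, consider the function
\[g=\tr_U(\xi\rho)=\tr_U([\xi,\Phi]N)+\sum_\sigma\tr_D(\xi\nu_\sigma).\]
It is linear along the fibers of $E$.
The zero scheme of its coefficients is
\[S=\{(\xi,\Phi,(\Fcal_\sigma))\in(\cf_{-1}\setminus0)\times Y\mid[\xi,\Phi]=0,\ \xi\in\nf(\Fcal_\sigma)\text{ for all }\sigma\}.\]
Equivalently, $S$ parametrizes the pairs $(\xi,y)$ such that $\xi$ annihilates the image of the linear map $\rho_y\colon E_y\to\cf_1$.

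\begin{theorem}\label{thm:jets}
For every $m\geq1$, we have $\dim S(R_m)\leq m(\dim Y-c)$.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:jets} implies Theorem \ref{thm:lower}]
If $S$ is empty, then $Z$ is a subbundle of $E$ and there is nothing to prove.
So assume that $S\neq\emptyset$, and let $f$ be the rank of $E$.

For $\kappa\geq1$, let $Y_\kappa$ be the locus where $\Coker\rho_y$ has dimension $\kappa$.
Then $\dim Y_\kappa+\kappa\leq\dim S<\dim Y$.
The part of $Z$ over $Y_\kappa$ has dimension $\dim Y_\kappa+f-r+\kappa$, which is less than $\dim E-r$.
Hence $Z$ is a complete intersection of codimension $r$.

We apply Theorem \ref{thm:exponent} (1) to the variables $\xi$, and Theorem \ref{thm:exponent} (2) to the fiber coordinates in local trivializations of $E$.
Together with Theorem \ref{thm:exponent} (3), this gives
\[\al(Z)=\al(g)=\lct((\cf_{-1}\setminus0)\times Y,S)\geq r+c .\]
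Thus $\ex(Z)\geq c$, and in particular $Z$ is normal.

The hypersurface $g=0$ has dimension $\dim Z+2r-1$ and satisfies $\ex\geq r+c-1$.
By Theorem \ref{thm:criteria} (2), its singular locus has dimension at most $\dim Z-2c$.
This locus consists of the pairs $(\xi,z)$ with $z\in Z$ such that $\xi\neq0$ annihilates the image of the differential of $\rho$ at $z$.
Let $Z_\kappa\subset Z$ be the locus where this differential has corank $\kappa\geq1$.
We obtain $\dim Z_\kappa+\kappa\leq\dim Z-2c$, which proves the bound on $Z_{\sing}$.
The tangent spaces along $Z_\kappa$ have dimension $\dim Z+\kappa$, so we also obtain the cases $m=1,2$ of the inequality
\begin{equation}\label{eq:mld}
\dim Z(R_m)_{Z_{\sing}}\leq m\dim Z-2c .
\end{equation}
By Theorem \ref{thm:criteria} (3), it remains to prove \eqref{eq:mld} for $m\geq3$.

For $y\in Y(R_m)$, let $\kappa(y)$ be the dimension of the cokernel of $\rho_y\colon R_m^f\to R_m^r$.
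The fiber of $Z(R_m)$ over $y$ is $\Ker\rho_y$, of dimension $m(f-r)+\kappa(y)$.
We distinguish two kinds of jets $y$.

First, let $\Omega$ be the set of $y$ with $\epsilon\Coker\rho_y\neq0$ and with $\kappa(y)=\kappa$ fixed.
For such a $y$, the annihilator of the image of $\rho_y$ has dimension $\kappa$.
Its general element is $\epsilon^{m-l}\xi$, where $2\leq l\leq m$ and $(\xi,y\bmod\epsilon^l)\in S(R_l)$.
Therefore
\[\dim\Omega+\kappa\leq\max_{2\leq l\leq m}\bigl(\dim S(R_l)+(m-l)\dim Y\bigr)\leq m\dim Y-2c .\]
So the whole part of $Z(R_m)$ over $\Omega$ has dimension at most $m\dim Z-2c$.

Second, suppose that $\epsilon\Coker\rho_y=0$, and put $y_2=y\bmod\epsilon^2$.
All $r$ diagonal entries in the Smith normal form of $\rho_y$ are $1$ or $\epsilon$.
Hence $\kappa(y)=\kappa(y_2)$, and $\Ker\rho_y$ and $\Ker\rho_{y_2}$ have the same image modulo $\epsilon$.
The dimension of the fiber of $Z(R_m)_{Z_{\sing}}$ over $y$ thus exceeds that of the fiber of $Z(R_2)_{Z_{\sing}}$ over $y_2$ by $(m-2)(f-r)$.
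The lifts of $y_2$ form a space of dimension $(m-2)\dim Y$.
So these jets contribute dimension at most $\dim Z(R_2)_{Z_{\sing}}+(m-2)\dim Z$, and \eqref{eq:mld} follows from the case $m=2$.
\end{proof}

\subsection{Two estimates for matrices over $R_m$}
Fix $m\geq1$ and write $R=R_m$.
For a matrix $\xi$ over $R$, let $\ell(\xi)$ be the dimension of its image.
Let $h(\xi)$ be the least $h\geq0$ with $\epsilon^h\xi=0$.
We call $\xi$ \textit{primitive} if it is non-zero modulo $\epsilon$, that is, if $h(\xi)=m$.

\begin{lemma}\label{lem:orbit}
If $\xi\in\cf_{-1}(R)$ is primitive, then $\dim[\gf(R),\xi]\geq nm+(n-2)\ell(\xi)$, where $\xi$ is viewed as an endomorphism of $D\otimes R$.
\end{lemma}
\begin{proof}
Choose $\deg\colon I\to\Zbb$ with $\deg i^+=\deg i+1$.
This grades $D$, and $\xi$ has degree $-1$.
Take a homogeneous basis $u_1,\ldots,u_n$ of $D$, numbered so that the entry $\xi_{12}$ is a unit.
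For $\lambda\in k^\times$, conjugate $\xi$ by the diagonal matrix with entries $\lambda^{w_a}$, where $w_a=-2\deg u_a-[a=1]+[a=2]$.
This fixes $\xi_{12}$ and multiplies every other non-zero entry by a positive power of $\lambda$.
So the matrix $\xi_0$ whose only non-zero entry is $\xi_{12}$ lies in the closure of the conjugacy class of $\xi$.

The $k$-rank of the map $x\mapsto x\xi-\xi'x$ on $\gf(R)$ is lower semicontinuous in $\xi'$, and it depends only on the conjugacy class of $\xi'$.
It is therefore enough to bound it below for $\xi'=\xi_0$.
In terms of the rows of $x$, this map is
\[(x_1,\ldots,x_n)\mapsto(x_1\xi-\xi_{12}x_2,\ x_2\xi,\ x_3\xi,\ \ldots,\ x_n\xi).\]
Its restriction to $x_1=0$ already has rank $nm+(n-2)\ell(\xi)$.
\end{proof}

\begin{lemma}\label{lem:triangular}
The set of strictly upper triangular $n\times n$ matrices $\eta$ over $R$ with $\ell(\eta)=\ell$ and $h(\eta)=h$ has dimension at most $(n-2)\ell+h$.
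\end{lemma}
\begin{proof}
We use induction on $n$.
For $n=2$, the only entry lies in $\epsilon^{m-h}R$, which has dimension $h$.

Let $n\geq3$.
The matrix $\eta$ consists of a strictly upper triangular matrix $\eta'$ of size $n-1$ and a last column $v\in R^{n-1}$.
Fix $\ell'=\ell(\eta')$ and $h'=h(\eta')$.
Both $v$ and the image $L'$ of $\eta'$ lie in $L=\epsilon^{m-h}R^{n-1}$.
The class of $v$ generates a submodule of $L/L'$ of length $\ell-\ell'$, so it is killed by $\epsilon^{\ell-\ell'}$.

By the Smith normal form, $L/L'$ is a sum of $n-1$ cyclic modules, one of which has length $h-h'$.
Hence, for fixed $\eta'$, the vector $v$ lies in a space of dimension at most
\[\ell'+(n-2)(\ell-\ell')+(h-h').\]
Adding the inductive bound $(n-3)\ell'+h'$ for $\eta'$ gives $(n-2)\ell+h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:jets}}
Let $G=\GL(D)(R)$ and $G_0=\prod_i\GL(U_i)(R)$, regarded as algebraic groups over $k$ acting by conjugation.
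For a primitive $\xi\in\cf_{-1}(R)$, put
\[o(\xi)=\dim[\gf(R),\xi]=\dim G\xi,\qquad o_0(\xi)=\dim[\cf_0(R),\xi]=\dim G_0\xi .\]
Let $s_\sigma(\xi)$ be the codimension of $\{\Fcal\mid\xi\in\nf(\Fcal)\}$ in $\Fl_\sigma(R)$.
We only need to consider those $\xi$ for which all these sets are non-empty.

As in Vinberg's theory of graded Lie algebras \cite{Vin76}, we have
\begin{equation}\label{eq:Vinberg}
[\gf(R),\xi]\cap\cf_{-1}(R)=[\cf_0(R),\xi].
\end{equation}
Indeed, suppose that $[x,\xi]\in\cf_{-1}(R)$.
Let $x_0\in\cf_0(R)$ be obtained by applying $(\dim D_i)^{-1}\tr_{D_i}$ to the diagonal blocks of $x$.
Applying the same operation to the $(i,i^+)$ blocks of $[x,\xi]$ shows that $[x,\xi]=[x_0,\xi]$.

\begin{lemma}\label{lem:Springer}
Let $\Xi\subset\cf_{-1}(R)$ be a locally closed set of primitive elements on which $\ell$, $o$, $o_0$, and $s_\sigma$ are constant.
Then
\[s_\sigma\geq(n-1)m+\dim\Xi-o_0 .\]
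Moreover, $s_\sigma(\xi)\geq(n-1)m$ for every primitive $\xi\in\cf_{-1}(R)$.
\end{lemma}
\begin{proof}
Fix $\Fcal\in\Fl_\sigma(k)$ and a basis of $D$ in which $\nf(\Fcal)$ is strictly upper triangular.
Since $G$ acts transitively on $\Fl_\sigma(R)$, the set
\[\mathcal T=\{(\gamma,\xi)\in G\times\Xi\mid\gamma\xi\gamma^{-1}\in\nf(\Fcal)\otimes R\}\]
has dimension $\dim\Xi+\dim G-s_\sigma$.

Consider the map $(\gamma,\xi)\mapsto\eta=\gamma\xi\gamma^{-1}$ on $\mathcal T$.
Its image has dimension at most $(n-2)\ell+m$ by Lemma \ref{lem:triangular}.
Its fiber over $\eta$ has dimension $\dim G-o+\dim(G\eta\cap\Xi)$.
By \eqref{eq:Vinberg}, the tangent spaces of $G\eta\cap\Xi$ have dimension at most $o_0$.
Using Lemma \ref{lem:orbit}, we conclude that
\[\dim\Xi-s_\sigma\leq(n-2)\ell+m-o+o_0\leq-(n-1)m+o_0 .\]
The second assertion is the case $\Xi=G_0\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
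The functions $\ell$, $o$, $o_0$, and $s_\sigma$ are constructible.
So the image of $S(R)$ in $\cf_{-1}(R)$ is a finite union of locally closed sets $\Xi$ on which they are all constant.
The fiber of $S(R)$ over $\xi\in\Xi$ has codimension $o_0+\sum_\sigma s_\sigma$ in $Y(R)$.
Apply the first inequality of Lemma \ref{lem:Springer} to one embedding $\sigma$, and the second to the other $d-1$.
The part of $S(R)$ over $\Xi$ then has dimension
\[m\dim Y+\dim\Xi-o_0-\sum_\sigma s_\sigma\leq m\dim Y-d(n-1)m .\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:node}}
Let $\varepsilon$ be the cyclotomic character, and let $\chi_3,\ldots,\chi_n$ be distinct non-trivial unramified characters of finite order.
Let $V$ be the bundle attached to
\[1\oplus\varepsilon\oplus\varepsilon\chi_3\oplus\cdots\oplus\varepsilon\chi_n .\]
By fact (c) of Section 2, the summands define pairwise non-isomorphic simple objects $M_1,\ldots,M_n$ of $\Ccal$, and the only relation of the form $M_j\cong M_i(1)$ is $M_2=M_1(1)$.
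Thus, in the proof of Theorem \ref{thm:model}, all $D_i$ and $U_i$ are lines, and $Z$ is defined by the single equation
\[(\Phi_2-\Phi_1)N+\sum_\sigma\nu_{\sigma,21}=0 .\]
The filtration of $D=k^n$ is the Hodge filtration.
Its jump is $0$ on the first summand and $-1$ on the others, so its only proper step is the first coordinate line.
Hence $\Fl_\sigma=\mathbb P^{n-1}$.
Since $V$ is a sum of de Rham characters, we have $\Phi=N=\nu_\sigma=0$ at $z$.

Near $z$, the line $\Fcal_\sigma$ is spanned by a vector $(1,x_{\sigma,2},\ldots,x_{\sigma,n})$.
An endomorphism $\nu_\sigma$ preserving this line is freely determined by its eigenvalue $\lambda_\sigma$ on the line and by its last $n-1$ columns.
In these coordinates on $E$, the equation becomes
\[(\Phi_2-\Phi_1)N+\sum_\sigma\Bigl((\lambda_\sigma-\nu_{\sigma,22})x_{\sigma,2}-\sum_{j=3}^n\nu_{\sigma,2j}x_{\sigma,j}\Bigr)=0 .\]
This is a quadratic form of rank $2+2d(n-1)$, and $z$ is the origin.
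\qed

\subsection{Galois deformation rings}

\begin{corollary}
Let $R^\square$ be the framed deformation ring of an $n$-dimensional representation of $G_K$ over a finite field.
Up to extension of scalars to $k$ and adjunction of power series variables, the completion of $R^\square[1/p]$ at any maximal ideal is a completed local ring of a variety with $(c-1)$-rational and $c$-Du Bois singularities.
For each $K$ and $n\geq2$, there is a residual representation for which neither level can be raised.
\end{corollary}
\begin{proof}
The completion pro-represents the framed deformations of the corresponding $p$-adic representation \cite[Section 2.3]{Kis09}.
The $p$-adic representations form a full subcategory of $\Vcal$ that is closed under extensions.
So the completion becomes a versal ring of $\LS_n$ after extending scalars to $k$.
The assertions now follow from Theorem \ref{thm:main,intro} and Proposition \ref{prop:node}.
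\end{proof}

\end{document}
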